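# Multi-time Correlations as Responses to a Markov Perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eyink showed that time cumulants of every order are response functions to a control term in the master equation. That term is not a change of transition rates, and it contains the running mean of the perturbed solution. We show that the same relations hold exactly, through order $N$, for an ordinary Markov perturbation of $N$ independent replicas, in which neighbors in a list trade places at an explicit rate. The rule needs no information about the dynamics or its distribution. Finite $N$-th moments suffice, and no scheme can use fewer replicas. In a steady state, the long-time cumulants become static susceptibilities. At finite field we find the optimal time-uniform accuracy of schemes that only exchange replicas, under a Doeblin condition. If copying is also allowed, a Markov system of $N$ replicas reproduces an exponentially stable controlled evolution with bias $\exp(-cN^{1/4})$ for all times, compared with order $1/N$ for cloning algorithms. A solvable example illustrates the results.

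## 1. Introduction

In thermal equilibrium, a two-time correlation can be measured by applying a weak force and recording a mean [1]. Such a *fluctuation-response relation* (FRR) is harder to obtain far from equilibrium. The usual generalizations require either the distribution of the system or its dynamical rules [2–4]. Recent exact identities express covariances as quadratic forms in the responses to local perturbations [5–7]. They concern second-order statistics.

Eyink [8] obtained a relation for all orders. Let $X(t)$ be a Markov process with generator $L(t)$, and let $\mathbf Z(t)=\mathbf Z(X(t),t)$ be a vector of observables. For a control field $\mathbf h(t)$, put $V_t(x)=\mathbf h(t)^\top\mathbf Z(x,t)$ and solve

$$\partial_t\pi_t=\pi_tL(t)+[V_t-\pi_t(V_t)]\,\pi_t,\qquad \pi_0=P_0. \tag{1.1}$$

Here $\pi(f)$ denotes an average, and generators act on functions to the right and on measures to the left. Eyink proved that the $n$-th order response of $\pi_t(\mathbf Z)$ to $\mathbf h$ is the $(n+1)$-time cumulant of $\mathbf Z$.

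Equation (1.1) is nonlinear, however, and its control term is not a Markov generator. To impose it on a system one needs the solution itself, or a similarly global object such as a Doob transform [9]. The standard substitute is a population of $N$ replicas that copy one another [10, 11]. These cloning algorithms have a bias of order $1/N$ [12, 13], as do island models built from them [14]. Their response gives the wrong third cumulant for every $N$ (Section 4). Methods that remove the bias, such as [15], store trajectories and pass repeatedly over the time interval.

We prove here that the FRR holds exactly for a finite Markov system. The results are as follows.

1. One explicit exchange rule on $N$ replicas gives all cumulants of order at most $N$ as response functions. It applies even when the generating functional used in [8] is infinite, and the process need not be Markov. The number $N$ is minimal.
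2. The same rule gives a static FRR of every order in nonequilibrium steady states.
3. Under a Doeblin condition, it approximates (1.1) uniformly in time at the best rate possible for exchange rules.
4. With copying, the time-uniform bias can be made smaller than any power of $1/N$, at any field strength for which (1.1) forgets its initial data exponentially.

Several ideas come from earlier work. Ordering particles so that the first few have a prescribed law is the principle of lookdown constructions [16]. Our rates were suggested by the crossings of the continuously moving levels of Kurtz and Rodrigues [17]. Differentiating a tilted average by adding a replica is familiar from spin glasses [18]. The lower bounds use the degree argument of Halmos [19] and a domination bound familiar from rejection sampling [20]. The entropy hierarchy adapts a method of Lacker [21]. The last construction combines islands [14] with rejection sampling. To our knowledge, the finite exchange rule and results 1–4 are new.

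Section 2 introduces the rule and proves the FRR and its optimality. Section 3 treats long times. Section 4 solves an example, and Section 5 gives our conclusions. An Appendix proves the estimates needed for a single island.

## 2. Replica Formulation & Fluctuation-Response Relations

*(2.1) The sorting control*

Take $N$ independent replicas of the process and assign them ranks $1,\dots,N$. Let $x_k$ be the state of the replica of rank $k$. The *sorting control* exchanges the replicas of ranks $k$ and $k+1$ at the rate

$$k\,[V_t(x_{k+1})-V_t(x_k)]_+,\qquad k=1,\dots,N-1, \tag{2.1}$$

where $[a]_+=\max(a,0)$. Its generator is

$$S_tF(x)=\sum_{k=1}^{N-1}k\,[V_t(x_{k+1})-V_t(x_k)]_+\,\big(F(x^{k,k+1})-F(x)\big), \tag{2.2}$$

with $x^{k,k+1}$ the exchanged configuration.

If $X$ is Markov, the ranked states form a Markov process with generator $\mathcal L+S_t$, where $\mathcal L=\sum_kL_k$ and $L_k$ acts on $x_k$. Its master equation is linear. The perturbation vanishes at $\mathbf h=0$ and depends only on the current values of $\mathbf h^\top\mathbf Z$. We write $P^N_t$ for the law of $x_1$ at time $t$, and $\mathbf z^N(t;\mathbf h)$ for the mean of $\mathbf Z$ at rank 1.

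The rule has two properties. First, if $F$ depends only on $x_1,\dots,x_m$, then $S_tF$ depends only on $x_1,\dots,x_{m+1}$. The second concerns product measures.

*Lemma 1.* For every probability $P$ and bounded $V,F$,

$$P^{\otimes N}(SF)=P^{\otimes N}\Big(F\Big[\sum_{k=1}^NV(x_k)-NV(x_N)\Big]\Big). \tag{2.3}$$

If $F$ depends only on $x_1,\dots,x_m$, with $m\le N-1$, then

$$P^{\otimes N}(SF)=P^{\otimes N}\Big(F\sum_{k=1}^m[V(x_k)-P(V)]\Big). \tag{2.4}$$

*Proof.* In the $k$-th term of (2.2), exchange the integration variables $x_k,x_{k+1}$ in the part containing $F(x^{k,k+1})$. Since $[a]_+-[-a]_+=a$, this term has average $k\,P^{\otimes N}(F\,[V(x_k)-V(x_{k+1})])$. Summation by parts gives (2.3). Integrating out $x_{m+1},\dots,x_N$ gives (2.4). ∎

The right side of (2.4) is Eyink's control term, applied to each of $m$ independent systems. The mean $P(V)$ is supplied by the replicas further down the list.

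*(2.2) Fluctuation-response relations*

Write $C_{i_0\cdots i_m}(t_0,\dots,t_m)$ for the joint cumulant of $Z_{i_0}(t_0),\dots,Z_{i_m}(t_m)$ in a single unperturbed system. Repeated indices are summed.

*Proposition 1.* Let $1\le n\le N-1$. Let $\mathbf Z(s)$ be any jointly measurable process with $\|\mathbf Z(t)\|_{L^{n+1}}<\infty$ and $\int_0^t\|\mathbf Z(s)\|_{L^{n+1}}ds<\infty$. For every bounded measurable $\mathbf h$, as $\epsilon\to0$ with either sign,

$$z_i^N(t;\epsilon\mathbf h)=\sum_{m=0}^n\frac{\epsilon^m}{m!}\int_{[0,t]^m}C_{ii_1\cdots i_m}(t,t_1,\dots,t_m)\prod_{l=1}^m h_{i_l}(t_l)\,dt_l+o(|\epsilon|^n). \tag{2.5}$$

The $n$-th order response function $R^N$ is the symmetric kernel of the $n$-th term. Thus, for $t_1,\dots,t_n<t$,

$$R^N_{i;i_1\cdots i_n}(t;t_1,\dots,t_n)=C_{ii_1\cdots i_n}(t,t_1,\dots,t_n). \tag{2.6}$$

This is the relation of [8], now for the perturbation (2.1).

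*Proof.* It suffices to treat $\epsilon>0$, since $\mathbf h$ can be replaced by $-\mathbf h$.

The control changes the ranks but never the trajectories. We may therefore draw $N$ complete trajectories $\omega_1,\dots,\omega_N$ from the path law $\mathbb P$ at the outset, and regard $V_s$ as a function of a trajectory. Given the trajectories, the ranking is a finite Markov chain with generator $\epsilon S_s$. Its rates are almost surely integrable in $s$.

Let $\mathcal T_s$ be the propagator of this chain from time $0$ to time $s$. Let $F$ be the value of $Z_i(t)$ on the trajectory of rank 1. Iterating $\mathcal T_t=I+\epsilon\int_0^t\mathcal T_sS_s\,ds$ gives

$$\mathcal T_tF=\sum_{m=0}^{n-1}\epsilon^m\int S_{s_1}\cdots S_{s_m}F\,d^ms+\epsilon^n\int\mathcal T_{s_1}S_{s_1}\cdots S_{s_n}F\,d^ns, \tag{2.7}$$

where the integrals run over $0<s_1<s_2<\dots<t$. Each integrand of order $m$ is bounded by a constant, depending only on $N$ and $m$, times

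$$\Big(\sum_j|Z_i(t,\omega_j)|\Big)\prod_{l=1}^m\Big(\sum_j|V_{s_l}(\omega_j)|\Big).$$

This includes the last integrand, because the bound is invariant under permutations of the replicas. By Hölder's inequality, the bound is integrable over trajectories and times. Since $\mathcal T_{s_1}\to I$ almost surely as $\epsilon\to0$, dominated convergence lets us replace $\mathcal T_{s_1}$ by $I$, at a cost $o(\epsilon^n)$ in the mean.

It remains to prove that, for $m\le N-1$,

$$\mathbb P^{\otimes N}(S_{s_1}\cdots S_{s_m}F)=\kappa_{\mathbb P}(V_{s_1},\dots,V_{s_m},F), \tag{2.8}$$

where $\kappa_{\mathbb P}$ is the joint cumulant under $\mathbb P$. First take bounded variables. We argue by induction on $m$, for all probabilities $\mathbb P$ at once. The case $m=0$ is trivial.

The function $F'=S_{s_2}\cdots S_{s_m}F$ depends only on the first $m$ ranks. Let $\mathbb P_a$ be the probability proportional to $e^{aV_{s_1}}\mathbb P$. By (2.4) and the induction hypothesis,

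$$\mathbb P^{\otimes N}(S_{s_1}F')=\frac{d}{da}\Big|_{a=0}\mathbb P_a^{\otimes N}(F')=\frac{d}{da}\Big|_{a=0}\kappa_{\mathbb P_a}(V_{s_2},\dots,V_{s_m},F).$$

Differentiating a cumulant along an exponential tilt adds the tilting variable as an argument. This proves (2.8) for bounded variables. Truncation and dominated convergence extend it to variables in $L^{m+1}$.

Finally, the cumulant is symmetric and multilinear, so the ordered integrals in (2.7) become those in (2.5). ∎

The rates (2.1) are not differentiable at $\mathbf h=0$. The non-smooth contributions cancel in the mean through order $N-1$. The proof uses no exponential moments, so it also covers heavy-tailed observables whose generating functional is infinite.

At finite field the error is exponentially small in $N$. We use the total variation distance $\|\mu-\mu'\|=\sup_{0\le f\le1}|\mu(f)-\mu'(f)|$, and write $\operatorname{osc}V=\sup V-\inf V$.

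*Proposition 2.* Let $V$ be bounded, let $\operatorname{osc}V_s\le\lambda(s)$, and put $\Lambda=\int_0^t\lambda(s)\,ds$. Then

$$\|P_t^N-\pi_t\|\le(1-e^{-\Lambda})^N. \tag{2.9}$$

*Proof.* We again work with complete trajectories. Let $\Pi_s$ be the probability proportional to $\exp(\int_0^sV_u\,du)\,\mathbb P$. It obeys $\partial_s\Pi_s=[V_s-\Pi_s(V_s)]\Pi_s$. By the Feynman–Kac formula, $X(t)$ has law $\pi_t$ under $\Pi_t$.

Consider an *open* list with one additional move. The trajectory $\omega_N$ is replaced by a new trajectory $\omega'$ with intensity $N[V_s(\omega')-V_s(\omega_N)]_+\,\Pi_s(d\omega')$. Apply (2.4) with $N+1$ replicas and $m=N$. It shows that $\Pi_s^{\otimes N}$ solves the master equation of the open list. The rates are bounded, so this solution is its law.

Start the open and the original list from the same trajectories. Drive both by common Poisson clocks, with rate $k\lambda(s)$ on the bond $(k,k+1)$ for $k\le N$, and accept moves using common uniform variables.

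The two lists agree on ranks $1,\dots,b_s$, where $b_0=N$ and $b_s$ falls by one whenever the bond $(b_s,b_s+1)$ rings. Thus $b_s$ is a pure death process with rate $\lambda(s)$ per individual. The first ranks can differ at time $t$ only if $b_t=0$, which has probability $(1-e^{-\Lambda})^N$. ∎

*(2.3) The number of replicas*

An *$N$-replica scheme* is any procedure that receives $N$ independent initial points with law $P_0$ and has no other access to $P_0$. It may know $L$, keep records, copy replicas, and use additional randomness. Its output takes the place of the state at rank 1.

*Proposition 3.*

(a) Let $\mathbf Z$ be bounded and put $Y=\int_0^tV_s\,ds$. Suppose that two initial points $x,x'$ give different means for $Z_i(t)$ and different means for $Y$. If $N\le n$, no $N$-replica scheme satisfies (2.5) for all mixtures $P_0=p\delta_x+(1-p)\delta_{x'}$.

(b) Take the states $\{0,1\}$, with $L=0$, $V(x)=\lambda x$ and $\Lambda=\lambda t$. For every $N$-replica scheme there is a $P_0$ for which the output law is at distance at least $\frac12\tanh^N(\Lambda/4)$ from $\pi_t$.

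*Proof.* Condition on the initial points. For a two-point law $P_0$ with weight $p$, the mean output is a polynomial of degree at most $N$ in $p$.

(a) The coefficient of $\epsilon^m$ in (2.5) is $\kappa(Z_i(t),Y,\dots,Y)/m!$, with $m$ copies of $Y$. Moments are affine in $p$, so this is a polynomial of degree at most $m+1$. For $m=n$, the coefficient of $p^{n+1}$ is $(-1)^n\Delta Z\,(\Delta Y)^n\ne0$, where $\Delta$ denotes the difference of the two means.

Apply a finite difference of order $n+1$ in $p$ to (2.5). The left side vanishes, and so do the terms with $m<n$. The term of order $\epsilon^n$ does not, which is a contradiction.

(b) With $p=P_0(1)$, $u=2p-1$ and $b=\coth(\Lambda/2)$, one has

$$2\pi_t(1)-1=b-\frac{b^2-1}{b+u}.$$

By a theorem of Chebyshev [22], the best uniform approximation to $1/(b+u)$ on $[-1,1]$ by polynomials of degree at most $N$ has error $(b-\sqrt{b^2-1})^N/(b^2-1)$. Here $b-\sqrt{b^2-1}=\tanh(\Lambda/4)$. ∎

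Exactly $n+1$ replicas are therefore needed for the $(n+1)$-time FRR, whatever the dimension of the system. At fixed $\Lambda$, no scheme converges faster than exponentially in $N$ in the worst case.

## 3. Long-Time Behavior

The bound (2.9) deteriorates as $t$ grows. We now obtain results that hold for all times. In this section the state space is finite, and $L(t)$ and $V_t$ are piecewise continuous in time. The constants in Propositions 5 and 6 depend only on the parameters named there. In particular, they have no further dependence on the number of states or on the transition rates.

*(3.1) Static relations*

Let $L$ be time-independent and irreducible. Take a scalar observable $Z(x)$ and a constant field $h$. Let $z^N_\infty(h)$ be the stationary mean of $Z$ at rank 1. In the unperturbed steady state, define the long-time cumulants

$$\sigma_m=\lim_{T\to\infty}\frac1T\,\kappa_m\Big(\int_0^TZ(t)\,dt\Big).$$

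*Proposition 4.* As $h\to0$,

$$z^N_\infty(h)=\sum_{m=0}^{N-1}\frac{\sigma_{m+1}}{(m+1)!}\,h^m+O(|h|^N). \tag{3.1}$$

Thus $\sigma_{m+1}$ is $m+1$ times the static susceptibility of order $m$.

*Proof.* Take $h>0$; for $h<0$, replace $Z$ by $-Z$. Let $S$ be the operator (2.2) with $V=Z$, and let $\mu^0$ be the stationary product law.

On signed measures of mass zero, $e^{s\mathcal L}$ decays exponentially, so $G=\int_0^\infty e^{s\mathcal L}ds$ is defined there. The operator $S$ produces measures of mass zero. For small $h$, the stationary law of $\mathcal L+hS$ is therefore the convergent series $\sum_mh^m\mu^0(SG)^m$.

Now start the controlled process from $\mu^0$. The term of order $m$ in its perturbation series at time $t$ is the same expression, with the sum of the $m$ time lags restricted to be less than $t$. It converges to $\mu^0(SG)^m$ as $t\to\infty$.

For $m\le N-1$, Proposition 1 identifies the value of this term on $Z(x_1)$ as $I_m(t)/m!$, where

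$$I_m(t)=\int_{[0,t]^m}C(t,t_1,\dots,t_m)\,d^mt .$$

By symmetry, $\kappa_{m+1}(\int_0^TZ\,dt)=(m+1)\int_0^TI_m(t)\,dt$. Hence $\sigma_{m+1}=(m+1)I_m(\infty)$, which gives (3.1). ∎

*(3.2) The optimal rate for exchange rules*

Assume $\operatorname{osc}V_t\le\lambda$ and the Doeblin condition

$$L(t)=L_0(t)+\gamma(\nu_t-I). \tag{3.2}$$

Here $L_0$ is any Markov generator, and the second term redraws the state from a probability $\nu_t$ at rate $\gamma>0$. Put $\rho=\gamma/\lambda$, and let $H(\cdot|\cdot)$ denote relative entropy.

*Proposition 5.* For all $t$ and $P_0$, the sorting control satisfies

$$H(P^N_t|\pi_t)\le\frac{N!}{\rho(\rho+1)\cdots(\rho+N-1)}\sim\Gamma(\rho)\,N^{1-\rho}. \tag{3.3}$$

Conversely, for each $\rho>1$ there is a system satisfying these assumptions with the following property. For any rule that selects one of $N$ independent trajectories, the law $P'_t$ of the selected state obeys

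$$\sup_tH(P'_t|\pi_t)\ge c_\rho N^{1-\rho},\qquad c_\rho>0 .$$

*Proof.* By lower semicontinuity of $H$, we may assume that $P_0$ is strictly positive. All laws below then remain positive.

Let $\mu_k$ be the law of the first $k$ ranks, and put $H_k=H(\mu_k|\pi_t^{\otimes k})$. For $k<N$,

$$\partial_t\mu_k=\mu_k(\mathcal L^{(k)}+S^{(k)})+k\lambda(\mu_{k+1}J_k-\mu_k). \tag{3.4}$$

The superscript $(k)$ indicates the generators for a list of length $k$. The Markov kernel $J_k$ replaces $x_k$ by $x_{k+1}$ with probability $[V(x_{k+1})-V(x_k)]_+/\lambda$, and then discards the last coordinate. By (2.4), the measures $\pi_t^{\otimes k}$ satisfy the same equations.

The derivative of $H(\mu|\pi)$ is linear in the pair of velocities. By joint convexity, a pair $r(\mu'-\mu)$, $r(\pi'-\pi)$ with $r\ge0$ contributes at most $r[H(\mu'|\pi')-H(\mu|\pi)]$. We apply this to each part of (3.4).

- The generators $L_0$ and $S^{(k)}$ are nonnegative multiples of a Markov kernel minus the identity. Markov kernels do not increase relative entropy, so their contribution is nonpositive.
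- For the same reason, the last term contributes at most $k\lambda(H_{k+1}-H_k)$.
- Redrawing coordinate $i$ contributes at most $\gamma(H_k^{(i)}-H_k)$, where $H_k^{(i)}$ is the relative entropy with coordinate $i$ removed. Han's inequality for a product reference measure [23] states that $\sum_iH_k^{(i)}\le(k-1)H_k$. These terms therefore sum to at most $-\gamma H_k$.

We conclude that

$$\dot H_k\le-\gamma H_k+k\lambda(H_{k+1}-H_k),\qquad k<N. \tag{3.5}$$

For $k=N$, the last term in (3.4) is absent. By (2.3), $\pi_t^{\otimes N}$ satisfies that equation with the extra term $N[V(x_N)-\pi_t(V)]\pi_t^{\otimes N}$. This adds $-N\mu_N(V(x_N)-\pi_t(V))\le N\lambda$ to $\dot H_N$, so

$$\dot H_N\le-\gamma H_N+N\lambda .$$

All $H_k$ vanish initially. Hence

$$\sup_tH_N\le\frac N\rho,\qquad \sup_tH_k\le\frac{k}{\rho+k}\,\sup_tH_{k+1}.$$

Multiplying these bounds gives (3.3).

For the converse, take the states $\{0,1\}$, start at $1$, and allow only the jump $1\to0$, at rate $\gamma$. Let $V(x)=\lambda x$ and $y=e^{-\lambda t}$. Solving (1.1) gives

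$$\pi_t(1)=\frac{(\rho-1)y^\rho}{\rho y-y^\rho}\ge\frac{\rho-1}{\rho}\,y^{\rho-1}. \tag{3.6}$$

A selection rule can output $1$ only if some trajectory is still at $1$. Thus $P'_t(1)\le Ny^\rho$.

Choose $t$ so that $y=(\rho-1)/(2\rho N)$. Then $P'_t(1)\le\pi_t(1)/2$. Write the relative entropy as a sum of the nonnegative terms $P'\log(P'/\pi)-P'+\pi$, and keep only the state $1$. This gives

$$H(P'_t|\pi_t)\ge\tfrac12(1-\log2)\,\pi_t(1)\ge c_\rho N^{1-\rho}.\qquad∎$$

In the same example with $\rho<1$, one has $\pi_t(1)\to1-\rho$ while $P'_t(1)\to0$. No exchange rule then converges uniformly in time.

*(3.3) Arbitrary fields and copying*

Copying removes both the power law and the restriction on the field. Let $\Phi_{s,t}$ be the solution map of (1.1). We keep the bound $\operatorname{osc}V_t\le\lambda$ and replace (3.2) by exponential forgetting:

$$\|\Phi_{s,t}\mu-\Phi_{s,t}\mu'\|\le Be^{-\beta(t-s)}\qquad\text{for all }\mu,\mu'\text{ and }s\le t. \tag{3.7}$$

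This is the usual type of hypothesis for time-uniform estimates on cloning [11, 13]. By the Perron–Frobenius theorem, it holds for every irreducible time-independent finite chain at every constant field. It also holds in the example (3.6), with $\beta=\gamma-\lambda$.

Put $U_t=\max V_t-V_t\in[0,\lambda]$ and

$$Q_{s,t}f(x)=\mathbb E_{s,x}\Big[f(X(t))\,e^{-\int_s^tU_u(X(u))\,du}\Big].$$

Then $\Phi_{s,t}\mu(f)=\mu(Q_{s,t}f)/\mu(Q_{s,t}1)$.

An *island* consists of $K$ replicas, initially independent with law $P_0$. Each evolves under $L$ and, at rate $U_t(x)$, adopts the state of a uniformly chosen member of the island. Write $\eta_t$ for the island's empirical distribution and $\mathcal F_t$ for its history. We need two facts of a standard kind [11], which are proved in the Appendix.

*Lemma 2.* For $s\le t$,

$$\mathbb E\Big[e^{-\int_s^t\eta_u(U_u)\,du}\,\eta_t(f)\,\Big|\,\mathcal F_s\Big]=\eta_s(Q_{s,t}f). \tag{3.8}$$

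Under (3.7) there is a constant $c_0=c_0(B,\beta,\lambda)>0$ such that, for all $t\ge0$, $v>0$ and $0\le f\le1$,

$$\Pr\big(|\eta_t(f)-\pi_t(f)|>v/2\big)\le2e^{-c_0Kv^2}. \tag{3.9}$$

Now take $M+1$ independent islands of size $K=M^3$, and put $\delta=\lambda/M$. Island $0$ serves as a reference, and the other $M$ stand in a queue. Island $j$ is sent to the back of the queue at the rate

$$r_j=\min\{2\delta,[\tilde r_j]_+\},\qquad \tilde r_j=\eta^j_t(U_t)-\eta^0_t(U_t)+\delta. \tag{3.10}$$

The output is the first replica of the front island. This defines a Markov process on $N=(M+1)M^3$ replicas, with no weights and no records. The added rates use no knowledge of $L$, $P_0$, $B$ or $\beta$.

*Proposition 6.* Under (3.7), the law $\tilde P^N_t$ of the output satisfies

$$\sup_{t\ge0}\|\tilde P^N_t-\pi_t\|\le c_1\exp(-c_2N^{1/4}), \tag{3.11}$$

where $c_1,c_2>0$ depend only on $B,\beta,\lambda$.

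*Proof.* By symmetry within each island, $\tilde P^N_t$ is the mean empirical distribution of the front island. Fix $0\le f\le1$ and put $g=f-\pi_t(f)$. Set

$$\theta=c_0/2,\qquad \tau=\theta M/\lambda,\qquad s=\max(t-\tau,0).$$

All time integrals in this proof run over $[s,t]$.

Let $\mathcal G$ be generated by the entire history of the reference island and, if $t>\tau$, by the history of the whole system up to time $s$. Put $m_j=\mathbb E[\eta^j_s|\mathcal G]$. This equals $\eta^j_s$ if $t>\tau$, and $P_0$ otherwise. In both cases,

$$|\Phi_{s,t}m_j(g)|\le\min(1,Be^{-\beta\tau}). \tag{3.12}$$

The queue does not affect the internal evolution of any island, and the rates (3.10) do not depend on position in the queue. Given $\mathcal G$, the $M$ islands and their clocks are therefore independent on $[s,t]$.

Each island avoids being sent back during this interval with conditional probability at least $e^{-2\delta\tau}=e^{-2\theta}$. If any island avoids it, the front island at time $t$ is the first such island in the order that held at time $s$. Conditional independence then gives

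$$\big|\mathbb E[\eta_t^{\rm front}(g)|\mathcal G]\big|\le(1-e^{-2\theta})^M+\sum_{j=1}^M\big|\mathbb E[e^{-\int r_j}\eta^j_t(g)|\mathcal G]\big|. \tag{3.13}$$

We compare $r_j$ with $\tilde r_j$. The reference term in $\tilde r_j$ is $\mathcal G$-measurable, so (3.8) gives the exact identity

$$\mathbb E[e^{-\int\tilde r_j}\eta^j_t(g)|\mathcal G]=\mathbb E[e^{-\int\tilde r_j}|\mathcal G]\;\Phi_{s,t}m_j(g).$$

Define

$$d_j=\mathbb E\big[\,|e^{-\int r_j}-e^{-\int\tilde r_j}|\,\big|\,\mathcal G\big].$$

Then $\mathbb E[e^{-\int\tilde r_j}|\mathcal G]\le1+d_j$. By (3.12), the $j$-th term of the sum in (3.13) is at most $2d_j+Be^{-\beta\tau}$.

At any time $u$, we have $r_j=\tilde r_j$ if both $\eta^j_u(U_u)$ and $\eta^0_u(U_u)$ lie within $\delta/2$ of $\pi_u(U_u)$. By (3.9), applied to $U_u/\lambda$ with $v=1/M$, this fails with probability at most $4e^{-c_0M}$. Moreover, $\tilde r_j\ge-\lambda$ and $|r_j-\tilde r_j|\le\lambda$ always. Therefore

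$$\mathbb E\,d_j\le e^{\lambda\tau}\,\lambda\tau\cdot4e^{-c_0M}=4\theta Me^{-\theta M}.$$

Averaging (3.13) yields

$$|\tilde P^N_t(f)-\pi_t(f)|\le(1-e^{-2\theta})^M+MBe^{-\beta\theta M/\lambda}+8\theta M^2e^{-\theta M}.$$

Since $M\ge(N/2)^{1/4}$, this proves (3.11). ∎

The generating functional of [8] is $W[\mathbf h]=\int\pi_t(V_t)\,dt$. It can thus be read from the mean history of one replica, with an error per unit time of at most $\lambda c_1\exp(-c_2N^{1/4})$.

## 4. A Simple Example

Take the states $\{0,1\}$, with $L=0$, $Z=x$ and a constant field $h>0$. Write $p=P_0(1)$, $q=1-p$ and $\Lambda=ht$. Equation (1.1) gives

$$\pi_t(1)=\frac{p}{p+qe^{-\Lambda}}=p+pq\,\Lambda+pq(q-p)\frac{\Lambda^2}2+\cdots, \tag{4.1}$$

whose coefficients are the Bernoulli cumulants.

Under the sorting control, the leading $1$ moves from rank $k+1$ to rank $k$ at rate $kh$. It starts at rank $j$ with probability $pq^{j-1}$. From there it reaches the front by time $t$ with probability $(1-e^{-\Lambda})^{j-1}$. Summing over $j\le N$ gives

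$$z^N(t;h)=\pi_t(1)\,\big[1-q^N(1-e^{-\Lambda})^N\big]. \tag{4.2}$$

The expansion is exact through order $\Lambda^{N-1}$ and fails at order $\Lambda^N$, as Propositions 1 and 3 predict. Letting $p$ be small shows that the base $1-e^{-\Lambda}$ in (2.9) cannot be lowered for this control.

For comparison, consider the cloning rule in which each replica in state $0$ copies, at rate $h$, one of the other $N-1$ chosen uniformly. Then $\frac{d}{d\Lambda}\langle x_1\rangle=\langle(1-x_1)x_2\rangle$. Applying the generator once more, at $\Lambda=0$, gives

$$\frac{d^2}{d\Lambda^2}\langle x_1\rangle=\frac{-pq+(N-2)pq(q-p)}{N-1}=pq(q-p)-\frac{2pq^2}{N-1}. \tag{4.3}$$

Cloning misses the third cumulant at every finite $N$. The sorting control gives it exactly with three replicas.

## 5. Conclusions

The fluctuation-response relations of [8] do not require a nonlinear master equation. Through order $N$, they are exact relations for a Markov system of $N$ replicas, and $N$ is the least possible number. The perturbation is the same for every dynamics and every initial distribution. We also derived the static form of the relations, found the optimal long-time rate for exchange rules, and showed that copying makes the bias smaller than any power of $1/N$.

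These results concern the mean response. We claim no reduction of sampling variance, and we have not addressed the accuracy of the moment closures in [8]. The results of Section 3 were proved for finite state spaces. We do not know whether the exponent $1/4$ in (3.11) can be raised.

## Appendix: Estimates for a Single Island

We prove Lemma 2. Fix $s\le t$, a function $g$ with $|g|\le1$, and a number $|a|\le\frac12$. For $s\le u\le t$, put

$$\psi_u=Q_{u,t}g,\qquad w_u=e^{-\int_s^u\eta_v(U_v)\,dv},\qquad \Psi_u=\prod_{i=1}^K\big(1+aw_u\psi_u(x_i(u))\big).$$

We have $|\psi_u|\le1$ and $(\partial_u+L-U)\psi=0$. A copying move changes only one factor of $\Psi$. The drift of $\Psi$ is therefore

$$aw\Psi\sum_{i=1}^K\frac{U(x_i)\,\eta(\psi)-\eta(U)\,\psi(x_i)}{1+aw\psi(x_i)}. \tag{A.1}$$

The numerators sum to zero, and each is at most $2\lambda$ in modulus. Each reciprocal denominator differs from $1$ by at most $2|a|$. Hence (A.1) is at most $4\lambda Ka^2\Psi$ in modulus, and

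$$\big|\log\mathbb E[\Psi_t|\mathcal F_s]-\log\Psi_s\big|\le4\lambda(t-s)Ka^2. \tag{A.2}$$

The term of first order in $a$ gives (3.8).

Next suppose that $\lambda(t-s)\le1$, and put $D=w_t\eta_t(g)-\eta_s(Q_{s,t}g)$. For $|y|\le\frac12$ we have $y-y^2\le\log(1+y)\le y$. Together with (A.2), this gives

$$\mathbb E[e^{aKD}|\mathcal F_s]\le e^{5Ka^2}.$$

The same bound holds for $|a|>\frac12$, because $|D|\le2$. Thus $D$ is conditionally sub-Gaussian.

Let $m=\Phi_{s,t}\eta_s$, and let $g$ be $\mathcal F_s$-measurable with $|g|\le1$ and $m(g)=0$. Then $D=w_t\eta_t(g)$ and $w_t\ge e^{-1}$, so

$$\|\eta_t(g)\|_{L^p}\le c\sqrt{p/K},\qquad p\ge2, \tag{A.3}$$

with an absolute constant $c$. By Hoeffding's inequality, (A.3) also holds at time $0$ with $m=P_0$.

For general $t$, choose times $0=t_0<\dots<t_J=t$ with steps $1/\lambda$, except for a possibly shorter first step. Put $m_0=P_0$ and $m_j=\Phi_{t_{j-1},t_j}\eta_{t_{j-1}}$. For $0\le f\le1$,

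$$\eta_t(f)-\pi_t(f)=\sum_{j=0}^J\big[\Phi_{t_j,t}\eta_{t_j}(f)-\Phi_{t_j,t}m_j(f)\big]=\sum_{j=0}^J\frac{\eta_{t_j}(g_j)}{\eta_{t_j}(q_j)}, \tag{A.4}$$

where

$$q_j=Q_{t_j,t}1,\qquad g_j(x)=q_j(x)\big[\Phi_{t_j,t}\delta_x(f)-\Phi_{t_j,t}m_j(f)\big].$$

We have $m_j(g_j)=0$, and (3.7) gives $|g_j|\le Be^{-\beta(t-t_j)}\max q_j$. Also,

$$\log q_j(x)=-\int_{t_j}^t\Phi_{t_j,u}\delta_x(U_u)\,du,$$

so (3.7) implies $\max q_j/\min q_j\le e^{\lambda B/\beta}$.

Apply (A.3) to each term of (A.4), and sum the geometric series using Minkowski's inequality. This gives

$$\|\eta_t(f)-\pi_t(f)\|_{L^p}\le c'\sqrt{p/K}\qquad\text{for all }p\ge2,$$

where $c'$ depends only on $B,\beta,\lambda$. These moment bounds imply the sub-Gaussian tail (3.9). ∎
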